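\documentclass[reprint,amsmath,amssymb,aps,prl,longbibliography]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\nG}[1]{\|#1\|_{\Gamma}}

\begin{document}

\title{Polarization waves in a Fermi gas of polar molecules: exact weak-coupling spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the spectrum of collective oscillations of the dipole direction in a
three-dimensional Fermi gas of polar molecules. Starting from the
many-particle Hamiltonian with resonant, unscreened dipolar interaction and a
momentum cutoff, we prove that at weak coupling the exact polarization
spectrum converges to that of an explicit kinetic equation, uniformly in the
volume. No closure is assumed. Exchange enters at the same order as the
self-consistent field and creates a continuum that survives at zero wave
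number. Without external field there are one longitudinal and two transverse
undamped waves, and their frequencies differ from the Lorentz--Lorenz values
at first order in the density. In a weakly polarized gas the wave of dipoles
oscillating along the field is damped in a belt of propagation directions. We
obtain the width of the line in closed form at every field strength.
\end{abstract}

\maketitle

\section{I. Introduction}

Fermi gases of polar molecules have reached quantum degeneracy
\cite{DeMarco,Lin26}. The deformation of their Fermi surface by dipolar
exchange has been observed \cite{Biswas}, and coherent rotational dynamics has
been measured in itinerant samples \cite{Li23}. Such a gas carries two kinds
of waves. In a density wave the dipoles stay aligned while the molecules move.
In a polarization wave the direction of the dipoles oscillates.

Andreev \cite{Andreev} included the evolution of the polarization in quantum
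hydrodynamics and found a second longitudinal wave besides sound. That
calculation uses the self-consistent field approximation, an assumed equation
of state and an undetermined numerical constant. Its angular dependence was
carried over from the Bose gas. Its polarization obeys a continuity equation
without torque, so the second wave is gapless, whereas turning the dipole of a
molecule costs a rotational quantum.

For aligned dipoles, exchange has been included both in Landau theory
\cite{Ronen,Chan} and in hydrodynamics \cite{Andreev14}. For rotational
excitations, the closest works known to us are those of Hazzard, Gorshkov and
Rey \cite{Hazzard}, on spectroscopy in layers and lattices, and of Bilitewski
\emph{et al.} \cite{Bilitewski}, who derived a spin model with direct and
exchange couplings by freezing the molecules in the modes of a planar trap.
Intersubband excitons were treated in the time-dependent Hartree--Fock
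approximation in Ref.~\cite{Babadi}. Statistical corrections to the
Lorentz--Lorenz law were studied for optical transitions of motionless atoms
\cite{Morice,Ruostekoski}. The idea that an exchange field governs the
precession of an internal degree of freedom comes from the theory of spin
waves in Fermi liquids and gases \cite{Silin,Leggett,Lhuillier}.

Hartree--Fock dynamics has been derived rigorously in the mean-field scaling,
where exchange is a subleading term \cite{BPS}. Time correlations at weak
coupling have been studied rigorously for lattice fermions \cite{Madsen}.
Our problem combines fixed density, arbitrarily large volume, exchange at
leading order and a nonintegrable $r^{-3}$ potential.

In this paper we obtain the polarization branch for rotating molecules
directly from the many-particle Schr\"odinger equation, in the true interacting
ground state or thermal state. The limiting equation has the form suggested by
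linearized Hartree--Fock theory. Our contributions are the proof that it is
exact at weak coupling and the determination of its spectrum. To our knowledge
neither was available. We do not consider the density branch.

The paper is arranged in the following way. Section II states the model and
the limiting equation, and Sec.~III derives that equation. Section IV gives
the waves, their anisotropy and their damping. Section V summarizes the
results and their limits.

\section{II. Basic equations}

We consider fermionic rigid rotors of mass $m$ and density
$n=k_F^3/6\pi^2$, all in one hyperfine state. The operator $a_p$ annihilates a
molecule of momentum $p$ in the rotational ground state. The vector operator
$b_p$ does the same for an excited level of energy $\Delta$. A static field
along $z$ induces dipole moments $d_0$ and $d_1$ in the two levels. The
transition dipole has magnitude $d_t$, and we denote by $\Pi$ the projector on
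its possible directions. There are three cases:
\begin{itemize}
\item[(a)] no field, level $J=1$: $\Pi=1$ and $d_0=d_1=0$;
\item[(b)] static field, sublevel $M=0$: $\Pi=\hat z\hat z$;
\item[(c)] static field, sublevels $M=\pm1$: $\Pi=1-\hat z\hat z$.
\end{itemize}
The parameters of the problem are
\begin{gather}
\hbar\omega_0=4\pi n d_t^2,\qquad
\lambda=\frac{m\omega_0}{\hbar k_F^2}=\frac{2md_t^2k_F}{3\pi\hbar^2},\nonumber\\
\alpha=\frac{d_0^2}{d_t^2},\qquad \beta=\frac{d_0d_1}{d_t^2},\qquad
\gamma=\frac{g}{4\pi d_t^2},
\end{gather}
where $g$ is a real contact coupling between the two levels. From now on
$\hbar=m=k_F=1$, so that $\omega_0=\lambda$.

The gas fills a periodic cube of volume $V$. The Fourier transform of the
dipolar interaction is $4\pi D(k)$, where
\begin{equation}
D_{ij}(k)=\hat k_i\hat k_j-\tfrac13\delta_{ij},\qquad D(0)=0 .
\end{equation}
This interaction needs a regularization at short distances. We fix a smooth
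radial function $\chi$ of compact support, with $0\le\chi\le1$ and $\chi=1$
for $|p|\le1$, and put
\begin{equation}
\psi(x)=V^{-1/2}\sum_p\chi(p)e^{ipx}a_p .
\end{equation}
The field $\eta(x)$ is built from $b_p$ in the same way. Let
$\rho=\psi^\dagger\psi$ and $B=\psi^\dagger\eta$, and let $u*A$ denote
multiplication of the Fourier components of $A(x)$ by $u(k)$. The Hamiltonian
is
\begin{gather}
H=\sum_p\Bigl[\tfrac{p^2}{2}a_p^\dagger a_p
+\bigl(\Delta+\tfrac{p^2}{2}\bigr)b_p^\dagger\!\cdot b_p\Bigr]+\lambda W,\label{H}\\
W=\int\! dx:\!\Bigl[\tfrac12\rho\,(u*\rho)+\eta^\dagger\!\cdot\eta\,(v*\rho)
+B^\dagger\!\cdot(w*B)\Bigr]\!:,\nonumber\\
nu=\alpha D_{zz},\qquad nv=\beta D_{zz}+\gamma,\qquad nw=\Pi D\Pi .\nonumber
\end{gather}
The colons denote normal ordering. As is usual for $\omega_0\ll\Delta$
\cite{Gorshkov,Hazzard}, only the terms that conserve the rotational energy
are kept. In cases (b) and (c) the splitting of the sublevels must also be
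large compared with $\omega_0$. The interaction of two excited molecules does
not enter the linear response. The long-range tail is not screened.

The equilibrium density matrix $\Gamma$ contains no excited molecules. At
$T=0$ it is any translation-invariant mixture of exact ground states of $N$
molecules in the lower level, with $N/V\to n$. At fixed $T>0$ it is the
interacting grand-canonical state of the lower level, at the chemical
potential for which the ideal gas has density $n$. We write $f(p)$ for the
occupation number of the ideal gas, and
\begin{equation}
\av{F}=\frac1n\int\frac{d^3p}{(2\pi)^3}f(p)F(p).
\end{equation}
At $T=0$ this is the average over the unit ball.

A weak field with wave vector $q\ne0$ and unit polarization vector
$\epsilon=\Pi\epsilon$ acts through
$O=(nV)^{-1/2}\sum_p\epsilon\cdot b^\dagger_{p+q}a_p$. The absorption spectrum
is
\begin{equation}\label{S}
S(\Omega)=\sum_{l,l'}\Gamma_l\,|\av{l'|O|l}|^2\,
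\delta\Bigl(\Omega-\frac{E_{l'}-E_l-\Delta}{\lambda}\Bigr),
\end{equation}
where $l,l'$ label exact eigenstates of $H$. The physical frequency is
$\omega=\Delta+\omega_0\Omega$.

\textbf{Theorem 1.} \emph{Take any sequence with $V\to\infty$, $\lambda\to0$,
$|q|/\lambda\to\xi\in[0,\infty)$ and $q/|q|\to e$. Then $S$ converges weakly to
the spectral measure of the constant function $\epsilon$ for the operator}
\begin{align}
(h\varphi)(p)&=\xi\,(e\cdot p)\,\varphi(p)\nonumber\\
+\chi(p)^2&\bigl\langle\chi(p')^2[\Pi D(e)-\gamma-\beta D_{zz}(p-p')]
\varphi(p')\bigr\rangle'\nonumber\\
+\chi(p)^2&\bigl\langle\chi(p')^2[\gamma+(\alpha D_{zz}-\Pi D)(p-p')]
\bigr\rangle'\varphi(p).\label{hchi}
\end{align}
\emph{Here $\varphi=\Pi\varphi$, the prime denotes the average over $p'$, and
$h$ is self-adjoint in the norm $\av{|\varphi|^2}^{1/2}$.}

Equivalently, the Fourier transform of $S$, which is the polarization
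correlation function at time $\tau/\omega_0$, tends to
$\av{\epsilon^*\cdot e^{-ih\tau}\epsilon}$ uniformly on bounded intervals of
$\tau$. Since the sequence is arbitrary, the thermodynamic limit may be taken
first.

At $T=0$ the cutoff drops out, and the waves obey
$i\partial_\tau\varphi=h\varphi$ with
\begin{align}
h\varphi={}&\xi(e\cdot p)\varphi+\Pi D(e)\av{\varphi}
+\gamma(\varphi-\av{\varphi})\nonumber\\
&+(\alpha\Sigma_{zz}-\Pi\Sigma)\varphi-\beta K\varphi,\label{h}
\end{align}
where
\begin{equation}
\Sigma(p)=\av{D(p-p')}',\quad K\varphi=\av{D_{zz}(p-p')\varphi(p')}'.
\end{equation}
The first term of Eq.~(\ref{h}) describes free motion. The second is the
Maxwell field together with the Lorentz local field. The third is the contact
molecular field. The last two come from dipolar exchange, and they carry no
small factor relative to the second.

Averaging Eq.~(\ref{h}) gives an equation for the polarization
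$P=\av{\varphi}$ and its current $R=\av{(e\cdot p)\varphi}$,
\begin{equation}
i\partial_\tau P-\xi R=\Pi D(e)P
+\av{[(\alpha-\beta)\Sigma_{zz}-\Pi\Sigma]\varphi}.
\end{equation}
This is the counterpart, in the rotating frame, of the polarization equation
of Ref.~\cite{Andreev}. The right-hand side is a torque. Its exchange part
cannot be expressed through $P$ and $R$, even at $\xi=0$.

\section{III. Derivation of the polarization equation}

The key fact is that the excited level is empty in equilibrium. The norm of an
extensive fluctuation then reduces to a local average, and no decay of
correlations in $\Gamma$ is needed. Below, all limits are taken along the
sequence of Theorem~1, and constants $C$ are independent of $V$, $\lambda$ and
$q$.

\emph{Step 1: bounds on the long-range field.}
Put $\av{A}_\Gamma=\mathrm{Tr}\,\Gamma A$,
$\nG{A}^2=\av{A^\dagger A}_\Gamma$ and
$a_\varphi=V^{-1/2}\sum_p\varphi(p)a_p$. Call an operator \emph{regular} if it
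is a finite sum of terms
\begin{equation}
V^{-r/2}\sum F(p_1,\dots,p_r)\,a^\#_{p_r}\cdots a^\#_{p_1},
\qquad F\in C_c^\infty ,
\end{equation}
where $a^\#$ is $a$ or $a^\dagger$. The kernel may vary along the sequence if
it converges in $C_c^\infty$. By the Fourier representation of $F$, each term
is an absolutely convergent superposition of products of translates of
$a_\phi^\#$, with one fixed $\phi\in C_c^\infty$. Since
$\|a_\phi\|^2=V^{-1}\sum|\phi|^2$, regular operators are uniformly bounded,
and their norm tends to zero with the kernel.

Write the translate of $A$ as $A(x)=\sum_ke^{ikx}A_k$, so that
$\mu*A=\sum_k\mu(k)A_k$ for a bounded multiplier $\mu$. Translation invariance
of $\Gamma$ gives
\begin{equation}\label{Pl}
\nG{\mu*A}^2=\sum_k\nG{\mu(k)A_k}^2\le\sup|\mu|^2\,\nG{A}^2 .
\end{equation}
If $A$ is regular and of the form $a^\dagger a$, the Schur test for the
one-particle matrix of $\mu*A$ gives
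\begin{equation}\label{Sch}
\|[\mu*A,a_\phi^\#]\|\le C\|a_\phi\|\,V^{-1}\!\sum_{|k|\le C}|\mu(k)| .
\end{equation}
Consider a product of regular operators and one factor $\mu*A$. We move this
factor to the right end by Eq.~(\ref{Sch}) and then use Eq.~(\ref{Pl}). The
product therefore has a bounded $\Gamma$-norm, uniformly in the positions of
its factors.

Let $W_u$ be the first term of $W$. We have
\begin{equation}\label{Wu}
[W_u,a_\phi]=-(\chi\phi)*[(u*\rho)\psi],
\end{equation}
and convolution with $\chi\phi\in C_c^\infty$ is an absolutely convergent
superposition of translations. The Leibniz rule now gives, for every regular
$X$,
\begin{equation}\label{WuX}
\nG{[W_u,X]}\le C .
\end{equation}

\emph{Step 2: local convergence of the state.}
We show that $\av{X}_\Gamma$ tends to its ideal-gas value for every regular
$X$, and that $\av{N}_\Gamma/V\to n$.

Let $T=0$. By Parseval's identity, $\pm\int\rho(u*\rho)$ is bounded above by
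$\sup|u|\int\rho^2\le CV$. Normal ordering adds a one-body term of norm at most
$CV$. Thus $\|W_u\|\le CV$, and the variational principle gives
\begin{equation}
V^{-1}\sum_p(p^2-1)\bigl[\av{a_p^\dagger a_p}_\Gamma-f(p)\bigr]\to0 .
\end{equation}
Every term is nonnegative. Treating a thin shell around $|p|=1$ separately, we
get $V^{-1}\sum_p|\av{a_p^\dagger a_p}_\Gamma-f(p)|\to0$. Hence the bounded
operators $a_{(1-f)\phi}$ and $a^\dagger_{f\phi}$, which annihilate the Fermi
sea, have vanishing $\Gamma$-norm. Normal ordering with respect to them leaves
only the Wick contractions in the limit.

For $T>0$ we adapt Gaudin's proof of Wick's theorem \cite{Gaudin}. Let
$\mathcal H$ and $\mathcal H_0$ be the grand-canonical Hamiltonians with and
without interaction, and let $Z$ be the partition function of $\mathcal H$. Put
$A_s=e^{s\mathcal H_0}a_\phi^\#e^{-s\mathcal H_0}$, and let $X$ be a product of
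an odd number of regular fields. The function
\begin{equation}
Z^{-1}\mathrm{Tr}\bigl(e^{-(1/T-s)\mathcal H}Xe^{-s\mathcal H}A_s\bigr)
\end{equation}
equals $\av{XA_0}_\Gamma$ at $s=0$ and $\av{A_{1/T}X}_\Gamma$ at $s=1/T$. Its
derivative is the same trace with $A_s$ replaced by $-\lambda[W_u,A_s]$. We
use the Cauchy--Schwarz inequality in the eigenbasis, the bound
$\Gamma_l^{1-sT}\Gamma_{l'}^{sT}\le\Gamma_l+\Gamma_{l'}$, and Eq.~(\ref{WuX})
for $A_s$ and $A_s^\dagger$. These show that the derivative is $O(\lambda)$, so
\begin{equation}
\av{(A_0+A_{1/T})X}_\Gamma=\av{\{A_0,X\}}_\Gamma+O(\lambda).
\end{equation}
Every regular field has the form $A_0+A_{1/T}$. This is therefore Wick's
recursion for the Fermi distribution, and the claim follows by induction on the
degree. The modes outside the support of $\chi$ are free, so the density
converges too.

\emph{Step 3: exact equation of motion.}
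To an odd vector-valued polynomial $X$ in the $a^\#$ we assign the
Hilbert--Schmidt operator
\begin{equation}
\ket{X}=(nV)^{-1/2}\int dx\,e^{iqx}\,b^\dagger(x)\cdot X(x)\,\Gamma^{1/2},
\end{equation}
where $b(x)$ is the field without cutoff. Since $b(x)\Gamma^{1/2}=0$,
\begin{equation}\label{loc}
\av{X|X}=n^{-1}\nG{X}^2 .
\end{equation}
The spectrum (\ref{S}) is the spectral measure of $\ket{a_\epsilon}$ for the
self-adjoint operator $\mathcal L=\lambda^{-1}([H,\,\cdot\,]-\Delta)$. Because
$[H,\Gamma]=0$, direct commutation gives
\begin{equation}\label{eom}
\mathcal L\ket{X}=\ket{\lambda^{-1}L_0X+L_1X}.
\end{equation}
Here $L_0$ multiplies the kernel of $X$ by the change of kinetic energy, and
\begin{align}
L_1X=[W_u,X]+\chi_q*\bigl[&(v*\rho)X'+\psi\,(w_q*(\psi^\dagger X'))\nonumber\\
&-\tilde w*X'\bigr].\label{L1}
\end{align}
We have put $\chi_q(k)=\chi(k+q)$, $w_q(k)=w(k+q)$, $X'=\chi_q*X$ and
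$\tilde w(k)=V^{-1}\sum_p\chi(p)^2w(k+q-p)$. If $X$ is regular, so is $X'$,
and Step~1 gives
\begin{equation}\label{L1b}
\nG{L_1X}\le C .
\end{equation}

Now fix $\varphi\in C_c^\infty$. For $X=a_\varphi$, Eq.~(\ref{L1}) becomes
\begin{align}
L_1a_\varphi={}&-(\chi\varphi)*[(u*\rho)\psi]\nonumber\\
&+\chi_q*\bigl[(v*\rho)a_{\chi_q\varphi}
+(w_q*(\psi^\dagger a_{\chi_q\varphi}))\psi\bigr].\label{L1a}
\end{align}
Choose a smooth radial $\zeta$ with $0\le\zeta\le1$, equal to $1$ for
$|k|\le1$ and to $0$ for $|k|\ge2$. Put $\zeta_\delta(k)=\zeta(k/\delta)$ with
$0<\delta<1$. We split $L_1=L_1^<+L_1^>$ by multiplying $u,v,w$ by
$\zeta_\delta$ and by $1-\zeta_\delta$.

\emph{Step 4: small momentum transfers.}
Up to a bounded outer multiplier, each term of $L_1^<a_\varphi$ has the form
$(\mu*A)a_\phi$. Here $A$ is a regular bilinear, and $\mu$ is supported in
$|k|\le3\delta$ once $|q|<\delta$. We replace $\mu*A$ by the number
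$\mu(0)\av{A}_\Gamma$. By Eqs.~(\ref{Pl}) and (\ref{Sch}), for large $V$ the
error in $\Gamma$-norm is at most
\begin{equation}
C\nG{\zeta_{3\delta}*(A-\av{A}_\Gamma)}+C\delta^3 .
\end{equation}
The operator $\zeta_{3\delta}*A$ is regular, so Step~2 applies. Its variance in
the ideal gas is the integral of a bounded function of compact support over
$|p-p'|\le6\delta$, and is thus $O(\delta^3)$. In the limit, $L_1^<a_\varphi$
therefore differs by $O(\delta^{3/2})$ from the linear field with kernel
\begin{equation}\label{Har}
n\chi^2\bigl\{[v(0)-u(0)]\av{\chi^2}\varphi+w(e)\av{\chi^2\varphi}\bigr\}.
\end{equation}

\emph{Step 5: exchange and the cubic remainder.}
Write
$\Theta[F]=V^{-3/2}\sum F(p_1,p_2,p_3)a^\dagger_{p_3}a_{p_2}a_{p_1}$. By
Eq.~(\ref{L1a}), $L_1^>a_\varphi$ has this form, with a kernel that converges
in $C_c^\infty$ to
\begin{align}
F_\delta={}&\chi(Q)\chi(p_1)\chi(p_2)\chi(p_3)[1-\zeta_\delta(k)]\nonumber\\
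&\times[-u(k)\varphi(Q)+v(k)\varphi(p_1)+w(k)\varphi(p_2)].
\end{align}
Here $k=p_2-p_3$ and $Q=p_1+k$. Define the contraction of a kernel by
\begin{equation}
F^c(p)=n\av{F(p,p',p')-F(p',p,p')}' .
\end{equation}
For any $F\in C_c^\infty$, Step~2 and Wick's theorem give
\begin{equation}\label{Wick}
\lim\nG{\Theta[F]-a_{F^c}}^2\le2\int\frac{d^9p}{(2\pi)^9}|F|^2 .
\end{equation}
The first term of $F_\delta^c$ vanishes because $\zeta_\delta(0)=1$. Adding the
second term to Eq.~(\ref{Har}) gives $h_\delta\varphi\in C_c^\infty$ without
its free-motion term. Here $h_\delta$ is the operator (\ref{hchi}) with the
factor $1-\zeta_\delta(p-p')$ inserted in the exchange terms. By the Schur
test, $\|h_\delta-h\|=O(\delta^3)$.

The remainder $\Theta[F_\delta]-a_{F_\delta^c}$ is not small, but it oscillates
rapidly. We remove it by correcting the test function, as is standard in
averaging theory. At $q=0$ the operator $L_0$ multiplies a cubic kernel by
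\begin{equation}
\mathcal E=\tfrac12(Q^2+p_3^2-p_1^2-p_2^2)=(p_3-p_1)\cdot(p_3-p_2).
\end{equation}
The zero set of $\mathcal E$ is closed and has measure zero. We can therefore
choose $\tilde F\in C_c^\infty$, supported away from this set, with
$\|F_\delta-\tilde F\|_{L^2}<\delta$. The zero set contains the subspaces
$p_3=p_1$ and $p_3=p_2$, so $\tilde F^c=0$.

The operator $Y=\Theta[\tilde F/\mathcal E]$ is regular. Moreover
$L_0Y-\Theta[\tilde F]\to0$ in norm, and $\lambda\nG{L_1Y}\to0$ by
Eq.~(\ref{L1b}). The kernel of $\lambda^{-1}L_0a_\varphi$ is
$(q\cdot p+q^2/2)\varphi/\lambda$, which tends to $\xi(e\cdot p)\varphi$. We
insert these facts in Eq.~(\ref{eom}) and apply Eq.~(\ref{Wick}) to
$F_\delta-\tilde F$. The result is
\begin{equation}\label{quasi}
\limsup\bigl\|\mathcal L\ket{a_\varphi-\lambda Y}
-\ket{a_{h_\delta\varphi}}\bigr\|\le C_\varphi\delta ,
\end{equation}
where $C_\varphi$ does not depend on $\delta$.

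\emph{Step 6: convergence of the spectrum.}
If $\phi$ is a constant plus a $C_c^\infty$ function, Eq.~(\ref{loc}) and
Step~2 give $\av{a_\phi|a_\phi}\to\av{|\phi|^2}$. Let $z$ be nonreal. Since
$\|(z-\mathcal L)^{-1}\|\le1/|\mathrm{Im}\,z|$ and $\lambda Y\to0$,
Eq.~(\ref{quasi}) with $\delta\to0$ gives
\begin{equation}
\limsup\bigl\|(z-\mathcal L)^{-1}\ket{a_\epsilon}-\ket{a_\varphi}\bigr\|
\le\frac{\|\epsilon-(z-h)\varphi\|}{|\mathrm{Im}\,z|}.
\end{equation}
The operator $h$ is a bounded perturbation of multiplication by
$\xi e\cdot p$, so $C_c^\infty$ is a core for it. Letting
$\varphi\to(z-h)^{-1}\epsilon$ in the graph norm, we find
\begin{equation}
\av{a_\epsilon|(z-\mathcal L)^{-1}|a_\epsilon}\to
\av{\epsilon^*\cdot(z-h)^{-1}\epsilon}.
\end{equation}
Thus the Stieltjes transforms converge, and the total masses tend to $1$. This
implies weak convergence and proves Theorem~1.

\section{IV. Elementary excitations in the gas of polar molecules}

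We take $T=0$ unless stated otherwise. By an \emph{undamped wave} we mean an
eigenfunction of $h$. If $h$ has no eigenvalues, Wiener's theorem shows that
the limiting correlation function decays to zero in the time average.

\emph{Exchange field.}
By rotational symmetry, $\Sigma(p)=\sigma(x)(3\hat p\hat p-1)$ with $x=|p|$.
The function $\sigma$ is known from the self-energy of aligned dipoles
\cite{Chan,Fregoso}. With $\ell=\ln[(1+x)/(1-x)]$ it is
\begin{equation}\label{sigma}
\sigma=\frac1{48}\Bigl[3x^2+8-\frac3{x^2}+\frac{3(1-x^2)^3}{2x^3}\,\ell\Bigr].
\end{equation}
Expanding the logarithm gives
\begin{equation}
\sigma=\frac{x^2}5-\sum_{j\ge1}\frac{3x^{2j+2}}{(2j-1)(2j+1)(2j+3)(2j+5)} .
\end{equation}
Hence $\sigma/x^2$ and $\sigma'/x$ decrease. Since $\sigma(1)=1/6$ and
$\sigma'(1)=1/4$,
\begin{equation}\label{sb}
x^2/6\le\sigma\le x^2/5,\qquad x/4\le\sigma'\le2x/5 .
\end{equation}

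We also need $\av{\sigma^2}=3\int_0^1x^2\sigma^2dx$. Split $(48x\sigma)^2$ into
the terms with $\ell^0$, $\ell^1$ and $\ell^2$. We integrate by parts, using
$\int_0^1\ell\,dx/x=\pi^2/4$ and $\int_0^1\ell\,dx/(1+x)=\pi^2/12$. The
divergences at $x=0$ cancel, and the three finite parts are
\begin{equation*}
-\frac{3232}{105},\qquad\frac{51\pi^2}4-\frac{992}{21},\qquad
-\frac{47\pi^2}{84}-\frac{10144}{315}.
\end{equation*}
Their sum divided by $768$ is
\begin{equation}\label{s2}
\av{\sigma^2}=\frac{\pi^2}{63}-\frac{31}{216}\approx0.01314 .
\end{equation}

\emph{Width of the line.}
Let $\epsilon$ be a real eigenvector of $\Pi D(e)\Pi$ with eigenvalue
$\bar\Omega$. Since $K\epsilon=\Sigma_{zz}\epsilon$, Eq.~(\ref{h}) gives
\begin{equation}\label{he}
(h-\bar\Omega)\epsilon=\xi(e\cdot p)\epsilon
+[(\alpha-\beta)\Sigma_{zz}-\Pi\Sigma]\epsilon .
\end{equation}
The average of the right-hand side vanishes, so the center of the limiting line
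is the Lorentz value $\bar\Omega$. Its variance is the squared norm of
Eq.~(\ref{he}). The cross term is odd in $p$. The angular averages of
$\Sigma_{zz}^2$, $\Sigma_{zz}\Sigma_{xx}$ and $\Sigma_{xy}^2$ are
$4\sigma^2/5$, $-2\sigma^2/5$ and $3\sigma^2/5$. Therefore
\begin{equation}\label{var}
\mathrm{Var}\,\Omega=\frac{\xi^2}5
+c\Bigl(\frac{\pi^2}{63}-\frac{31}{216}\Bigr),
\end{equation}
where, in the three cases,
\begin{gather}
c_{a}=2,\qquad c_{b}=\tfrac45(1-\alpha+\beta)^2,\nonumber\\
c_{c}=\tfrac65+\tfrac15(1+2\alpha-2\beta)^2 .
\end{gather}
This holds for every field strength and every $\gamma$. In physical units, the
root-mean-square width at $T=0$ and $\xi=0$ is of first order in the density.
Without exchange it would be zero.

The width vanishes only in case (b), at $\xi=0$, when
\begin{equation}\label{magic}
d_0(d_0-d_1)=d_t^2 .
\end{equation}
Such a field exists by continuity. Indeed, $\alpha-\beta\to0$ in weak fields.
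In strong fields the rotor becomes a planar oscillator with a small mean square
angle $\vartheta_0^2$. For a permanent dipole $d$ one then has $d_0\simeq d$,
$d_0-d_1\simeq d\vartheta_0^2$ and $d_t\simeq d\vartheta_0^2/2$, so
$\alpha-\beta\to\infty$. At the field (\ref{magic}) the whole weight belongs to
one wave with $\Omega=\cos^2\theta-1/3$, where $\theta$ is the angle between
$e$ and the field.

\emph{Waves without external field.}
In case (a), $D(e)$ has the longitudinal eigenvalue $D_L=2/3$ and the double
transverse eigenvalue $D_T=-1/3$. The matrix $-\Sigma$ has eigenvalue $-2\sigma$
along $p$ and $\sigma$ across $p$. The operator $h$ differs from a
multiplication operator by a term of finite rank, so its continuum is
\begin{equation}\label{cont}
-\xi-\tfrac13\le\Omega-\gamma\le\xi+\tfrac16 .
\end{equation}
Put $p_\parallel=e\cdot p$, $r_L=(e\cdot\hat p)^2$, $r_T=(1-r_L)/2$, and
\begin{equation}\label{G}
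G_j(y,\xi)=\Bigl\langle\frac{1-r_j}{y-\xi p_\parallel-\sigma}
+\frac{r_j}{y-\xi p_\parallel+2\sigma}\Bigr\rangle .
\end{equation}

\textbf{Theorem 2.} \emph{In case (a), the undamped waves of polarization
$j=L,T$ obey}
\begin{equation}\label{disp}
(D_j-\gamma)\,G_j(\Omega-\gamma,\xi)=1 .
\end{equation}
\emph{If $\gamma\ne D_j$, there is an end point
$0<\xi_j<\frac32|D_j-\gamma|$ such that there is exactly one eigenfrequency for
$0\le\xi<\xi_j$ and none for $\xi>\xi_j$. It lies above the continuum if
$D_j>\gamma$, and below it otherwise. For $\gamma=0$ and $\xi=0$,}
\begin{equation}\label{num}
0.694<\Omega_L<0.705,\quad-0.461<\Omega_T<-0.397 .
\end{equation}

To prove this, put $y=\Omega-\gamma$. The denominators in Eq.~(\ref{G}) vanish
only on sets of measure zero. An eigenfunction must therefore be
\begin{equation}\label{ef}
\varphi=(y-\xi p_\parallel+\Sigma)^{-1}[D(e)-\gamma]\av{\varphi}.
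\end{equation}
Averaging and using the axial symmetry gives Eq.~(\ref{disp}). Conversely, every
root outside the continuum gives an eigenfunction.

For each polarization, the squared norm of Eq.~(\ref{ef}) is proportional to
the integral (\ref{G}) with squared denominators. This integral diverges in the
interior of the continuum. For $y=\xi=0$ it diverges at $p=0$. Otherwise one of
the denominators, which are Lipschitz functions, changes sign in the ball. It
then vanishes on every segment of an open family of parallel segments. On almost
every segment the zero avoids the axis and the plane $p_\parallel=0$, since
$\sigma$ is strictly monotone. These are the only places where the numerators
vanish, so the integral diverges.

Above the continuum $G_j$ is positive and decreases strictly to zero as $y$
grows. At the upper edge its denominators are $\xi(1-p_\parallel)+1/6-\sigma$
and $\xi(1-p_\parallel)+1/6+2\sigma$. The edge value is therefore continuous and
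strictly decreasing in $\xi>0$, and it is less than
$\av{(1-p_\parallel)^{-1}}/\xi=3/(2\xi)$. It diverges as $\xi\to0$, because
$1/6-\sigma\le2(1-x)/5$. It thus equals $1/|D_j-\gamma|$ at exactly one value of
$\xi$. The same argument applies to $-G_j$ below the continuum. This proves the
count of the waves.

At $\xi=0$ both functions $G_j$ equal $G(y)=\int d\mu(t)/(y-t)$. Here $\mu$ is a
probability measure on $[-1/3,1/6]$ with mean zero and variance
$s^2=2\av{\sigma^2}$. Let $t_0$ be either end of this interval. Interpolate
$1/(y-t)$ by a quadratic in $t$, with a simple node at $t_0$ and a double node at
$-s^2/t_0$. The third derivative of $1/(y-t)$ is positive, so the two choices of
$t_0$ give a lower and an upper bound. After integration, $G$ lies between the
two values of
\begin{equation}
\Bigl[y-\frac{s^2}{y-t_0+s^2/t_0}\Bigr]^{-1}.
\end{equation}
For $\gamma=0$, $\Omega_j$ is then enclosed by those roots of the two quadratic
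equations $(\Omega-D_j)(\Omega-t_0+s^2/t_0)=s^2$ that lie outside the continuum.
Inserting Eq.~(\ref{s2}) gives Eq.~(\ref{num}) and completes the proof.

The self-consistent field alone predicts $\Omega_L=2/3$ and $\Omega_T=-1/3$. For
$\gamma=0$ the true transverse shift is larger by at least $19\%$, however weak
the coupling. The corresponding resonant dielectric function at $\xi=0$ is given
by
\begin{equation}
\frac{\varepsilon-1}{\varepsilon+2}=-\frac{G(\Omega)}3
=-\frac19\Bigl\langle\frac2{\Omega-\sigma}+\frac1{\Omega+2\sigma}\Bigr\rangle .
\end{equation}
The Lorentz--Lorenz law is recovered only if $\sigma$ is set to zero.

\emph{Anisotropy in the polarized gas.}
Consider case (b) with $\xi=0$ and $\alpha\ne1$. Equation (\ref{h}) becomes
$h=\gamma+(1-\alpha)h'$, where
\begin{gather}
h'\varphi=-\Sigma_{zz}\varphi+\nu\av{\varphi}-\beta'K\varphi,\nonumber\\
\nu=\frac{\cos^2\theta-\frac13-\gamma}{1-\alpha},\qquad
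\beta'=\frac{\beta}{1-\alpha}.
\end{gather}
Since $K$ is compact, the continuum of $h'$ is $[-1/3,1/6]$. Define
\begin{equation}\label{nupm}
\frac1{\nu_+}=\Bigl\langle\frac1{\frac16+\Sigma_{zz}}\Bigr\rangle,\qquad
\frac1{\nu_-}=\Bigl\langle\frac1{\frac13-\Sigma_{zz}}\Bigr\rangle .
\end{equation}

\textbf{Theorem 3.} \emph{The thresholds satisfy}
\begin{equation}\label{nub}
0<\nu_+\le\frac1{9\sqrt2\arctan\sqrt2},\quad 0<\nu_-\le\frac1{9\ln(3/2)} .
\end{equation}
\emph{There is an absolute constant $\beta_0>0$ with the following property for
$|\beta'|<\beta_0$. There is no undamped wave if}
\begin{equation}\label{belt}
-\nu_-+\tfrac23|\beta'|<\nu<\nu_+-\tfrac23|\beta'| ,
\end{equation}
\emph{and there is exactly one if $\nu>\nu_++\frac23|\beta'|$ or
$\nu<-\nu_--\frac23|\beta'|$.}

For the proof we use the variable $\tilde p=\sqrt{6\sigma(x)}\,\hat p$. By
Eq.~(\ref{sb}), the map $p\mapsto\tilde p$ is a bi-Lipschitz map of the unit
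ball onto itself. Put $s_1=\tilde p_z^2$ and $s_2=\tilde p_x^2+\tilde p_y^2$.
Then $\Sigma_{zz}=(2s_1-s_2)/6$ on the triangle $s_1,s_2\ge0$, $s_1+s_2\le1$,
and the volume element is comparable to $ds_1ds_2/\sqrt{s_1}$. This has three
consequences.

(i) The density of the values $t=6\Sigma_{zz}\in[-1,2]$ is comparable to
$\sqrt{(1+t)/3}-\sqrt{\max(t,0)/2}$. It is bounded and vanishes as a power at
both ends. Hence $\nu_\pm>0$.

(ii) For $y\in[-1/3,1/6]$, let $\mathcal Z$ be the zero set of $y+\Sigma_{zz}$
in the closed ball. In any neighborhood of a point of $\mathcal Z$, the region
$|y+\Sigma_{zz}|<\delta$ has volume at least a constant times $\delta^2$ for
small $\delta$. So $(y+\Sigma_{zz})^{-1}$ is not square integrable there.

(iii) From any point one reaches $\mathcal Z$ by lowering one of $s_1,s_2$ and
then, if necessary, raising the other. Hence
$\mathrm{dist}(p,\mathcal Z)\le C|y+\Sigma_{zz}(p)|^{1/2}$, uniformly in $y$.

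We first exclude eigenvalues $y$ in the closed continuum. An eigenfunction
satisfies $(y+\Sigma_{zz})\varphi=U$, where $U=\nu\av{\varphi}-\beta'K\varphi$.
Since $|\nabla D_{zz}(k)|\le1/|k|$, the Lipschitz constant $\Lambda$ of $U$ obeys
\begin{equation}\label{Lip}
\Lambda\le|\beta'|\sup_p\Bigl\langle\frac{|\varphi(p')|}{|p-p'|}\Bigr\rangle'
<\infty .
\end{equation}
By (ii), $U$ vanishes on $\mathcal Z$. By (iii),
$|\varphi|\le C\Lambda|y+\Sigma_{zz}|^{-1/2}$. We insert this in Eq.~(\ref{Lip})
and use (i) and H\"older's inequality with exponents $5/3$ and $5/2$. This gives
$\Lambda\le C|\beta'|\Lambda$. For small $\beta'$ it follows that $\Lambda=0$,
so $U=0$ and $\varphi=0$.

Next let $y>1/6$. By the Birman--Schwinger principle, the number of eigenvalues
of $h'$ above $y$ equals the number of eigenvalues above $1$ of
\begin{equation}
(y+\Sigma_{zz})^{-1/2}\bigl(\nu\av{\,\cdot\,}-\beta'K\bigr)
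(y+\Sigma_{zz})^{-1/2}.
\end{equation}
Put $G_z=\av{(y+\Sigma_{zz})^{-1}}$, which increases to $1/\nu_+$ as $y$
decreases to $1/6$. The first term has rank one and eigenvalue $\nu G_z$. The
second has Hilbert--Schmidt norm at most $\frac23|\beta'|G_z$. Take
$\frac23\beta_0<\nu_\pm$. Then there is at most one eigenvalue above the
continuum. It is present for $\nu>\nu_++\frac23|\beta'|$ and absent for
$\nu<\nu_+-\frac23|\beta'|$. The lower edge is treated in the same way.

Finally, the angular averages in Eq.~(\ref{nupm}) are convex in $\sigma$ and have
zero slope at $\sigma=0$. Replacing $\sigma$ by $x^2/6$ therefore lowers them.
The resulting integrals are
$9\int_0^1\ln[(1+2z^2)/(3z^2)]\,dz=9\sqrt2\arctan\sqrt2$ and $9\ln(3/2)$. This
gives Eq.~(\ref{nub}) and completes the proof.

Theorem~3 covers all sufficiently weak static fields, since $\alpha$ and $\beta$
vanish with the field. For $\gamma=0$ and such fields, Eq.~(\ref{nub}) guarantees
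an undamped wave for $\theta\le49^\circ$ and for
$77^\circ\le\theta\le90^\circ$. In a belt of nonzero width around
$\theta=\arccos(1/\sqrt3)\approx54.7^\circ$ there is none. There the
polarization decays without collisions, at zero temperature and for arbitrarily
long waves. The anisotropy thus decides whether the wave exists, and it cannot
be represented by a factor $\cos^2\theta$ in a real dispersion law.

\emph{Temperature and scales.}
At $T>0$ and $\xi=0$, the operator (\ref{hchi}) converges strongly to
Eq.~(\ref{h}), with thermal averages, when the cutoff is removed. Because $D$ is
homogeneous of degree zero, the line shape for a Maxwell distribution does not
depend on $T$. The exchange width therefore persists in the nondegenerate gas at
weak coupling. In case (a) with $\gamma=0$, the continuum lies below $1/3$, since
$-\Sigma\le1/3$, while the longitudinal line has mean $2/3$. An isolated
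longitudinal wave thus exists at every temperature.

For KRb in zero field, with $d=0.57$~D, $d_t^2=d^2/3$ and
$n=10^{12}$~cm$^{-3}$, one has $\lambda\approx0.17$ and
$\omega_0/2\pi\approx0.2$~kHz. The rotational frequency is about $2$~GHz. The
value $\xi=1$ corresponds to a wavelength of about $10~\mu$m.

\section{V. Conclusion}

We have derived the equation for polarization waves in a Fermi gas of polar
molecules from the many-particle dynamics and shown that it is exact at weak
coupling. It contains no closure constants, and its angular dependence follows
from the Hamiltonian. The waves lie near the rotational frequency. Without
external field there are one longitudinal and two transverse branches, which end
at finite wave numbers. Exchange shifts them from the Lorentz--Lorenz positions
and gives the line the width (\ref{var}). In a weakly polarized gas, exchange
removes the wave polarized along the field in a belt of directions.

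These results concern the resonant Hamiltonian (\ref{H}) with a fixed cutoff and
without inelastic losses. They describe frequencies on the scale $\omega_0$ and
times on the scale $1/\omega_0$. We have not obtained a rate of convergence in
$\lambda$, nor the collisional damping that the waves may acquire at longer
times.

\end{document}
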